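\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Pop}{\operatorname{Pop}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\des}{\operatorname{des}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Counting the Image of the Pop-Stack-Sorting Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pop-stack-sorting map $\Pop$ reverses each descending run of a permutation, and the permutations in its image are called pop-stacked. We enumerate these permutations by giving an elementary closed formula for their exponential generating function, refined by the number of ascending runs. From it, we prove the asymptotic formula that Claesson, Gu{\dh}mundsson, and Pantone predicted numerically, and we show that the generating function is differentially algebraic but not D-finite. We also prove their conjecture about pop-stacked permutations with a fixed number of runs, and we enumerate the image of $\Pop$ in the Coxeter groups of types $B$ and $D$. We use a separation of runs into end entries and middle entries like the one that Defant and Zheng used to study consecutive-pattern-avoiding stacks.
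\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A \emph{pop-stack} is a stack that must release all of its contents whenever it releases anything. Avis and Newborn \cite{AvisNewborn} introduced this device as a variant of Knuth's sorting stack. A greedy pass through a pop-stack reverses each descending run of a permutation, and this defines the \emph{pop-stack-sorting map} $\Pop:S_n\to S_n$. Ungar \cite{Ungar} proved that $n-1$ passes always suffice to reach the identity, Claesson and Gu{\dh}mundsson \cite{CG} showed that the permutations sorted by a fixed number of passes have a rational generating function, and Lichev \cite{Lichev} studied the number of passes required by a random permutation.

If we regard $\Pop$ as a dynamical system, then one of the first things to ask for is the size of its image. Asinowski, Banderier, Billey, Hackl, and Linusson \cite{ABBHL} called the elements of $\Pop(S_n)$ \emph{pop-stacked}, characterized them, and raised the problem of counting them. The numbers $p_n=|\Pop(S_n)|$, for $n\geq 0$, begin
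\[1,\ 1,\ 1,\ 3,\ 11,\ 49,\ 263,\ 1653,\ 11877,\ 95991.\]
It was shown in \cite{ABBHL} that the pop-stacked permutations with a fixed number of ascending runs have a rational generating function, and a generating tree and a functional equation appear in \cite{ABH}. Claesson, Gu{\dh}mundsson, and Pantone \cite{CGP} found a polynomial-time recurrence and used it to compute $1000$ terms. They were unable to fit an algebraic or differential equation to these terms. Their numerical analysis predicted that
\begin{equation}\label{EqPrediction}
p_n\sim C\mu^{-n}n!,\qquad\text{where}\quad \mu\approx 1.113439\quad\text{and}\quad C\approx 0.695689,
\end{equation}
and it suggested that the exponential generating function has infinitely many poles. They also conjectured the form of the rational functions mentioned above. As far as we know, none of these predictions has been proved, and no formula for the generating function has been proposed.

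The problem has a lattice-theoretic side as well. Defant \cite{DefantCoxeter} extended $\Pop$ to Coxeter groups. Defant and Williams \cite{DW} showed that for a semidistributive lattice, the image of the analogous operator is equinumerous with the set of facets of the canonical join complex. In particular, $p_n$ counts the maximal noncrossing arc diagrams on $n$ points, in the sense of Reading \cite{Reading}. The image has been enumerated for Tamari lattices \cite{Hong} and for several other families \cite{ChoiSun}. For the weak order of type $B$, Choi and Sun \cite{ChoiSun} proved a formula conjectured in \cite{DW} for the number of elements of the image with one descent.

Our approach shares a feature with Defant and Zheng's treatment of consecutive-pattern-avoiding stacks \cite{DZ}. To understand the dynamics of their map $\SC_{321}$, they cut a permutation into ascending runs and separate each run $a$ into its end entries $a^e$ and its middle entries $a^m$ \cite[Section~3]{DZ}. Because the stack compares only consecutive entries, the ends carry all of the interaction between neighboring runs. The same is true of membership in the image of $\Pop$, so we can sum out the middle entries and work with the ends alone. The recurrences in \cite{ABH,CGP} also keep track of the extreme entries of a run, and we borrow from Ehrenborg, Kitaev, and Perry \cite{EKP} the practice of replacing counts by volumes and recurrences by integral equations. The new step is to notice that the two ends of a run then decouple. What remains is a differential equation with constant coefficients.

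\subsection{Outline and Summary of Main Results}

In Section~\ref{Sec:Formula}, we compute the generating function for pop-stacked permutations according to length and number of ascending runs. When we ignore the runs, the result is
\begin{equation}\label{EqMain}
\sum_{n\geq 0}p_n\frac{z^n}{n!}=2e^{-z/2}\,\frac{1+y(z)}{1-y(z)}-e^{-z},\qquad\text{where}\quad y(z)=\sqrt{\frac{2e^{z/2}-1}{2e^{z/2}+1}}\,\tan\left(\frac z4\sqrt{4e^z-1}\right).
\end{equation}

In Section~\ref{Sec:Poles}, we prove \eqref{EqPrediction} and identify the constants $\mu$ and $C$. We also show that the function in \eqref{EqMain} has infinitely many poles, so that it is not D-finite, and that it nevertheless satisfies an algebraic differential equation of order at most $2$.

Section~\ref{Sec:FixedRuns} proves the conjecture from \cite{CGP} about pop-stacked permutations with $k$ runs. In Section~\ref{Sec:BD}, we enumerate the images of $\Pop$ in the groups $B_n$ and $D_n$ by descents, and we show that both images have size asymptotic to a constant times $(2/\mu)^nn!$. Section~\ref{Sec:Future} lists some questions that remain.

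\subsection{Terminology and Notation}

We write permutations in one-line notation. The \emph{ascending runs} of a sequence of distinct real numbers are its maximal consecutive increasing subsequences, and \emph{descending runs} are defined similarly. We write $\rev(a)$ for the reverse of a sequence $a$. The \emph{span} of an increasing sequence is the closed interval from its first entry to its last. A list of intervals is \emph{linked} if every two neighboring intervals in the list intersect.

Let $p_{n,k}$ be the number of permutations in $\Pop(S_n)$ with $k$ ascending runs, with $p_{0,0}=1$, and let
\[P(z,q)=\sum_{n,k\geq 0}p_{n,k}\,q^k\frac{z^n}{n!}.\]
A power series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. It is \emph{differentially algebraic} if it satisfies a nontrivial polynomial equation in the variable, the series, and finitely many derivatives of the series.

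\subsection{A Preliminary Lemma}

The following characterization is from \cite{ABBHL}. We include the proof because we will need the specific preimage that it produces.

\begin{lemma}[\cite{ABBHL}]\label{LemImage}
Let $\pi=a_1\cdots a_k$, where the $a_i$'s are the ascending runs of $\pi$. Then $\pi$ is pop-stacked if and only if the spans of $a_1,\ldots,a_k$ are linked. In this case, $\pi=\Pop(\rev(a_1)\cdots\rev(a_k))$.
\end{lemma}

\begin{proof}
We always have $\max a_i>\min a_{i+1}$, so the spans are linked exactly when $\min a_i<\max a_{i+1}$ for all $i$. If these inequalities hold, then $\rev(a_1),\ldots,\rev(a_k)$ are the descending runs of their concatenation, and $\Pop$ sends that concatenation to $\pi$.

Conversely, suppose $\pi=\Pop(d_1\cdots d_r)$, where the $d_j$'s are descending runs. Each $a_i$ is a concatenation of some of the blocks $\rev(d_j)$. If $a_i$ ends with $\rev(d_j)$ and $i<k$, then $a_{i+1}$ begins with $\rev(d_{j+1})$, so $\min a_i\leq\min d_j<\max d_{j+1}\leq\max a_{i+1}$.
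\end{proof}

\begin{example}
The runs of $251436$ have spans $[2,5]$, $[1,4]$, and $[3,6]$. These are linked, and $251436=\Pop(524163)$. The permutation $3412$ is not pop-stacked because $[3,4]$ misses $[1,2]$.
\end{example}

\section{How Large is the Image of $\Pop$?}\label{Sec:Formula}

Define
\begin{equation}\label{EqNotation}
\omega=\sqrt{q^2e^z-\left(q-\tfrac12\right)^2},\qquad \lambda=qe^{z/2}-q+\tfrac12,\qquad \Delta_\pm(z,q)=\cos\frac{\omega z}{2}\pm\frac{\lambda}{\omega}\sin\frac{\omega z}{2}.
\end{equation}
The expressions $\Delta_\pm$ are even in $\omega$, so they are entire functions of $(z,q)$ and do not depend on the choice of square root. This section is devoted to the following theorem, which reduces to \eqref{EqMain} when $q=1$.

\begin{theorem}\label{ThmMain}
We have
\[P(z,q)=\frac{1}{1-q+qe^z}\left(1-2q+2qe^{z/2}\,\frac{\Delta_+(z,q)}{\Delta_-(z,q)}\right).\]
\end{theorem}

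Both sides are holomorphic near $(0,0)$, and both are power series in $z$ whose coefficients are polynomials in $q$. It therefore suffices to treat small positive $z$ and $q$. For the rest of the section, we fix $z,q>0$ with $q(e^z-1)<1$, and we abbreviate $P(z,q)$ to $P$.

We begin by removing the middle entries of the runs. The increasing sequences with end entries $a<b$ and with $j$ middle entries occupy a $j$-dimensional volume of $(b-a)^j/j!$, and these volumes sum to $e^{b-a}$. Accordingly, define a measure $\nu$ on the set of closed intervals $[a,b]\subseteq[0,z]$ by
\[\int h\,d\nu=\int_0^z h([a,a])\,da+\iint_{0\leq a<b\leq z}e^{b-a}h([a,b])\,da\,db.\]
The first term accounts for runs of length $1$. Thus, $\nu$ is the image of Lebesgue measure on the nonempty increasing sequences in $[0,z]$ under the map that takes spans. Its total mass is $e^z-1$.

The points of $[0,z]^n$ whose coordinates have the relative order of a given permutation form a set of volume $z^n/n!$. Moreover, if we concatenate increasing sequences that have distinct entries and linked spans, then those sequences are precisely the ascending runs of the result. Lemma~\ref{LemImage} now shows that $\sum_np_{n,k}z^n/n!$ is the $\nu^{\otimes k}$-measure of the set of linked lists of $k$ intervals.

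For $0\leq a\leq b\leq z$, let
\[\varphi(a,b)=\sum_{k\geq 0}q^k\,\nu^{\otimes k}\bigl\{(I_1,\ldots,I_k):([a,b],I_1,\ldots,I_k)\text{ is linked}\bigr\}.\]
This is at most $1/(1-q(e^z-1))$, and $\varphi(0,z)=P$. We also view $\varphi$ as a function on intervals. Finally, let
\begin{equation}\label{EqDefF}
f(x)=q\left(\varphi(x,x)+\int_0^xe^{x-a}\varphi(a,x)\,da\right)\qquad(0\leq x\leq z).
\end{equation}
We will obtain Theorem~\ref{ThmMain} from two lemmas. The first says that the two ends of a run contribute to $\varphi$ separately.

\begin{lemma}\label{LemSplit}
We have $P=1+\int_0^zf(r)\,dr$, and
\begin{equation}\label{EqSplit}
\varphi(a,b)=P-\int_0^af(r)\,dr-\int_0^{z-b}f(r)\,dr\qquad(0\leq a\leq b\leq z).
\end{equation}
\end{lemma}

\begin{proof}
Separating the first interval in a list gives
\[\varphi(a,b)=1+q\int_{I\cap[a,b]\neq\emptyset}\varphi(I)\,d\nu(I).\]
By \eqref{EqDefF}, the right endpoint of $I$ has density $f(x)$ under the measure $q\varphi\,d\nu$. Taking $[a,b]=[0,z]$ proves the first claim. The reflection $x\mapsto z-x$ preserves $\nu$ and preserves linked lists, so it also preserves $\varphi$. Hence, the left endpoint of $I$ has density $f(z-x)$. An interval misses $[a,b]$ if and only if its right endpoint is less than $a$ or its left endpoint is greater than $b$, and these two possibilities are mutually exclusive. Subtracting their contributions from $P$ yields \eqref{EqSplit}.
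\end{proof}

For $0\leq x\leq z$, put
\[U(x)=\int_0^xe^{-r}f(r)\,dr\qquad\text{and}\qquad V(x)=\int_{z-x}^zf(r)\,dr.\]

\begin{lemma}\label{LemSolve}
For $0\leq x\leq z$, we have
\begin{align}
e^{-x}f(x)&=q\bigl(1+V(x)-U(x)\bigr),\label{EqUV1}\\
f(z)-f(z-x)&=(1-q)V(x)+qe^zU(x).\label{EqUV2}
\end{align}
Furthermore, $\Delta_-(z,q)\neq 0$, and for $|t|\leq z/2$, we have
\begin{equation}\label{EqExplicit}
f\left(\frac z2+t\right)=\frac{q\,e^{z/4+t/2}}{\Delta_-(z,q)}\left(\cos\omega t+\frac\lambda\omega\sin\omega t\right).
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ is bounded, \eqref{EqSplit} shows that $\varphi$ is continuous. Then $f$ is continuous by \eqref{EqDefF}, and $\frac{\partial}{\partial a}\varphi(a,x)=-f(a)$. Integrating by parts in \eqref{EqDefF}, we find that the terms $\varphi(x,x)$ cancel and that
\[f(x)=q\left(e^x\varphi(0,x)-\int_0^xe^{x-a}f(a)\,da\right).\]
Lemma~\ref{LemSplit} gives $\varphi(0,x)=1+V(x)$, so this is \eqref{EqUV1}. It follows from \eqref{EqUV1} that $f(0)=q$, that $f$ is continuously differentiable, and that
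\begin{equation}\label{EqODE}
f'(x)=(1-q)f(x)+qe^xf(z-x).
\end{equation}
Integrating \eqref{EqODE} from $z-x$ to $z$ proves \eqref{EqUV2}.

Now write $x=z/2+t$, and let $g(t)=e^{-x/2}f(x)$. Equation \eqref{EqODE} becomes
\[g'(t)=\left(\tfrac12-q\right)g(t)+qe^{z/2}g(-t),\]
whose coefficients do not depend on $t$. Setting $t=0$ gives $g'(0)=\lambda g(0)$. Differentiating once more gives
\[g''(t)=\left(\tfrac12-q\right)g'(t)-qe^{z/2}g'(-t)=\left(\left(\tfrac12-q\right)^2-q^2e^z\right)g(t)=-\omega^2g(t).\]
Therefore, $g(t)=g(0)\left(\cos\omega t+\frac\lambda\omega\sin\omega t\right)$. At $t=-z/2$, this reads $q=g(0)\Delta_-(z,q)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Set $x=z$ in \eqref{EqUV1} and \eqref{EqUV2}. Since $V(z)=P-1$ and $f(0)=q$, we obtain
\[f(z)=qe^z\bigl(P-U(z)\bigr)\qquad\text{and}\qquad f(z)-q=(1-q)(P-1)+qe^zU(z).\]
Adding these equations eliminates $U(z)$ and gives
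\begin{equation}\label{EqPf}
(1-q+qe^z)P=1-2q+2f(z).
\end{equation}
By \eqref{EqExplicit}, we have $f(z)=qe^{z/2}\Delta_+(z,q)/\Delta_-(z,q)$.
\end{proof}

\begin{example}
The function $y$ in \eqref{EqMain} has the expansion $y(z)=\frac14z+\frac14z^2+\frac{5}{64}z^3+\frac{3}{64}z^4+\cdots$, so
\[\frac{1+y(z)}{1-y(z)}=1+\frac12z+\frac58z^2+\frac{7}{16}z^3+\frac{51}{128}z^4+\cdots.\]
Hence, $P(z,1)=1+z+\frac{z^2}{2!}+3\frac{z^3}{3!}+11\frac{z^4}{4!}+\cdots$, as expected.
\end{example}

\section{Poles and Asymptotics}\label{Sec:Poles}

Throughout this section, we set $q=1$ and omit it from the notation, so that $\omega^2=e^z-\frac14$ and $\lambda=e^{z/2}-\frac12$. Our first goal is to prove \eqref{EqPrediction}.

\begin{theorem}\label{ThmAsymptotic}
Let $\mu=1.1134390\ldots$ be the smallest positive solution of
\begin{equation}\label{EqMu}
1+2e^{z/2}\cos\left(z\sqrt{e^z-\tfrac14}\right)=0.
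\end{equation}
There is a number $R>\mu$ such that
\[\frac{p_n}{n!}=C\mu^{-n}+O(R^{-n}),\qquad\text{where}\quad C=\frac{2(4e^\mu-1)}{\mu(\mu+2)e^{2\mu}}=0.6956885\ldots.\]
\end{theorem}

Let $\theta=\omega z/2$ and $\kappa=\lambda/\omega$. Then
\[\kappa^2=\frac{2e^{z/2}-1}{2e^{z/2}+1},\qquad y=\kappa\tan\theta,\qquad\text{and}\qquad\Delta_\pm=(1\pm y)\cos\theta.\]

\begin{lemma}\label{LemZeros}
The only zero of $\Delta_-$ in the disk $|z|\leq\mu$ is a simple zero at $\mu$, where $y(\mu)=1$. In addition, $\Delta_-$ has infinitely many positive zeros at which $\Delta_+$ does not vanish.
\end{lemma}

\begin{proof}
For real $z>0$, the functions $\theta$ and $\kappa$ are positive and strictly increasing, and $\theta$ takes every positive value. Thus, for each integer $j\geq 0$, the function $y$ increases from $0$ to $\infty$ on the interval where $j\pi<\theta<j\pi+\pi/2$. Let $\mu_j$ be the unique point of this interval with $y(\mu_j)=1$. At $\mu_j$, we have $\Delta_-=0$ and $\Delta_+=2\cos\theta\neq 0$. This proves the second statement.

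When $0<\theta<\pi/2$, the equation $y=1$ is equivalent to
\[\cos2\theta=\frac{\kappa^2-1}{\kappa^2+1}=-\frac{1}{2e^{z/2}},\]
which is \eqref{EqMu}. Hence, $\mu=\mu_0$.

Let $z_*>\mu$ be the positive number with $\theta(z_*)=\pi/2$. The Taylor coefficients of $\theta^2=z^2(e^z-\frac14)/4$ are nonnegative. For complex $z$ with $|z|<z_*$, we therefore have $|\theta|<\pi/2$ and $\cos\theta\neq 0$. Writing $\tan x=\sum_{m\geq 0}c_mx^{2m+1}$ with $c_m>0$, we obtain
\[y(z)=\left(e^{z/2}-\tfrac12\right)\sum_{m\geq 0}c_m\left(\frac z2\right)^{2m+1}\left(e^z-\tfrac14\right)^m\qquad(|z|<z_*).\]
So $y(z)=\sum_{m\geq 1}y_mz^m$ on this disk, with $y_m\geq 0$ and $y_1=\frac14$. If $|z|\leq\mu$ and $y(z)=1=y(\mu)$, then the triangle inequality forces $y_mz^m=y_m\mu^m$ for every $m$, and the case $m=1$ gives $z=\mu$. The zero is simple because $y'(\mu)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAsymptotic}]
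By Theorem~\ref{ThmMain}, the function $P=2e^{-z/2}\Delta_+/\Delta_--e^{-z}$ is meromorphic in $\mathbb C$. By Lemma~\ref{LemZeros}, there exists $R>\mu$ such that its only pole in $|z|\leq R$ is a simple pole at $\mu$. Equation \eqref{EqMain} shows that the principal part there is $C/(1-z/\mu)$, where $C=4e^{-\mu/2}/(\mu y'(\mu))$. Subtracting the principal part and applying Cauchy's estimate gives the stated error term.

It remains to compute $y'(\mu)$. Direct calculation yields
\[\frac{\kappa'}{\kappa}=\frac{e^{z/2}}{4\omega^2},\qquad\theta'=\frac\omega2+\frac{ze^z}{4\omega},\qquad\text{and}\qquad\kappa+\frac1\kappa=\frac{2e^{z/2}}{\omega}.\]
At $z=\mu$, we have $y=1$ and $\tan\theta=1/\kappa$, so logarithmic differentiation gives
\[y'(\mu)=\frac{\kappa'}{\kappa}+\theta'\left(\kappa+\frac1\kappa\right)=\frac{e^{\mu/2}(1+4\omega^2+2\mu e^\mu)}{4\omega^2}=\frac{2(\mu+2)e^{3\mu/2}}{4e^\mu-1}.\qedhere\]
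\end{proof}

We can also determine the nature of the generating function. The standard facts about D-finite series that we use can be found in \cite[Appendix~B.4]{FS}.

\begin{theorem}\label{ThmNature}
The function $P(z)=\sum_np_nz^n/n!$ is meromorphic in $\mathbb C$ and has infinitely many poles. Neither $P(z)$ nor $\sum_np_nz^n$ is D-finite. However, $P(z)$ satisfies an algebraic differential equation of order at most $2$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{ThmMain} and Lemma~\ref{LemZeros}. A D-finite function has only finitely many singularities, so $P$ is not D-finite. The ordinary generating function of a sequence is D-finite if and only if the exponential one is, so $\sum_np_nz^n$ is not D-finite either.

Let $\tau=(\tan\theta)/\omega$. Then
\[\tau'=\left(\frac12+\frac{ze^z}{4\omega^2}\right)(1+\omega^2\tau^2)-\frac{e^z}{2\omega^2}\,\tau.\]
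Since $\omega^2=e^z-\frac14$, the field $\mathbb C(z,e^{z/2},\tau)$ is closed under differentiation. It contains $y=\lambda\tau$, so it contains $P$, $P'$, and $P''$. Its transcendence degree over $\mathbb C(z)$ is at most $2$, so these three functions are algebraically dependent over $\mathbb C(z)$.
\end{proof}

\section{A Fixed Number of Runs}\label{Sec:FixedRuns}

Let $F_k(x)=\sum_{n\geq 0}p_{n,k}x^n$. These series are rational \cite{ABBHL}, and Claesson, Gu{\dh}mundsson, and Pantone \cite{CGP} conjectured a denominator for them and the degree of the corresponding numerator. We prove this conjecture, and we show in addition that no cancellation occurs.

\begin{theorem}\label{ThmFixed}
For every $k\geq 1$, we have
\[F_k(x)=\frac{N_k(x)}{\prod_{i=1}^k(1-ix)^{k-i+1}},\]
where $N_k$ is a polynomial of degree $k(k+1)/2$. This fraction is in lowest terms.
\end{theorem}

The point is that $z$ enters $P(z,q)$ only through $qe^z$ and $qz$. Let $\varepsilon=\varepsilon(q,\xi)$ be the function, holomorphic near the origin, that is defined by
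\[\varepsilon(1-2q-q\varepsilon)=\xi\qquad\text{and}\qquad\varepsilon(0,0)=0.\]
It exists and is unique by the Implicit Function Theorem, and it satisfies $\varepsilon(q,0)=0$ and $\varepsilon(0,\xi)=\xi$. Let $Y=e^{-\zeta(1+\varepsilon)}$, and define
\[\Phi(q,\xi,\zeta)=\frac{1}{1-q+\xi}\left(1-2q+2\,\frac{\xi Y-q\varepsilon}{1-\varepsilon Y}\right).\]
This function is holomorphic near $(0,0,0)$.

\begin{lemma}\label{LemPhi}
For $(z,q)$ near $(0,0)$, we have $P(z,q)=\Phi(q,qe^z,qz)$.
\end{lemma}

\begin{proof}
Put $\xi=qe^z$, $\zeta=qz$, and $\gamma=\frac12-q-q\varepsilon$. Then $\gamma^2=(\frac12-q)^2-q\xi=-\omega^2$, so
\[2\gamma\Delta_\pm=(\gamma\pm\lambda)e^{\gamma z/2}+(\gamma\mp\lambda)e^{-\gamma z/2}.\]
We also have $e^{\gamma z}=e^{z/2}Y$ and
\[\varepsilon(\lambda+\gamma)=\varepsilon(1-2q-q\varepsilon)+q\varepsilon e^{z/2}=qe^z+q\varepsilon e^{z/2}=e^{z/2}(\lambda-\gamma).\]
Consequently,
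\[qe^{z/2}\,\frac{\Delta_+}{\Delta_-}=qe^{z/2}\,\frac{(\lambda+\gamma)e^{\gamma z}-(\lambda-\gamma)}{(\lambda+\gamma)-(\lambda-\gamma)e^{\gamma z}}=\frac{\xi Y-q\varepsilon}{1-\varepsilon Y}.\]
Now apply Theorem~\ref{ThmMain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFixed}]
Write $\Phi=\sum_{h,i,j\geq 0}\Phi_{h,i,j}\,q^h\xi^i\zeta^j$. Lemma~\ref{LemPhi} gives
\[\sum_{n\geq 0}p_{n,k}\frac{z^n}{n!}=\sum_{h+i+j=k}\Phi_{h,i,j}\,z^je^{iz}.\]
Since $\Phi(q,0,\zeta)=(1-2q)/(1-q)$, the terms with $i=0$ sum to $-1$. Passing from exponential to ordinary generating functions replaces $z^je^{iz}$ with $j!\,x^j/(1-ix)^{j+1}$. Therefore,
\[F_k(x)=-1+\sum_{i=1}^k\sum_{j=0}^{k-i}\Phi_{k-i-j,i,j}\,\frac{j!\,x^j}{(1-ix)^{j+1}}.\]
This shows that $N_k$ is a polynomial. Because $F_k(x)\to-1$ as $x\to\infty$, the degree of $N_k$ equals that of the denominator, which is $k(k+1)/2$.

To prove that the pole at $1/i$ has order exactly $k-i+1$, we must check that $\Phi_{0,i,j}\neq 0$ for all $i\geq 1$ and $j\geq 0$. We have
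\[\Phi(0,\xi,\zeta)=\frac{1}{1+\xi}\left(1+2\sum_{m\geq 1}\xi^me^{-m\zeta(1+\xi)}\right).\]
The coefficient of $\zeta^0$ in this series is $1/(1-\xi)$. For $j\geq 1$, the coefficient of $\zeta^j$ is
\[\frac{2(-1)^j}{j!}(1+\xi)^{j-1}\sum_{m\geq 1}m^j\xi^m.\]
In both cases, every positive power of $\xi$ has a nonzero coefficient.
\end{proof}

\begin{example}
The part of $\Phi$ of total degree $2$ is $\xi^2-2\xi\zeta-q^2$. It follows that $p_{n,2}=2^n-2n$ for $n\geq 1$ and that $F_2(x)=2x^3/\bigl((1-x)^2(1-2x)\bigr)$.
\end{example}

\section{The Groups $B_n$ and $D_n$}\label{Sec:BD}

Let $W$ be a finite reflection group with simple reflections $s$ and simple roots $\alpha_s$. We call $s$ a \emph{descent} of $w\in W$ if $w(\alpha_s)$ is a negative root, and we call it an \emph{ascent} otherwise. Let $\des(w)$ be the number of descents of $w$, and let $w_J$ be the longest element of the subgroup generated by a set $J$ of simple reflections. Following \cite{DefantCoxeter}, define $\Pop(w)=ww_J$, where $J$ is the set of descents of $w$. In this section, we compute
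\[P^B(z,q)=\sum_{n\geq 0}\sum_{w\in\Pop(B_n)}q^{\des(w)}\frac{z^n}{n!}\qquad\text{and}\qquad P^D(z,q)=\sum_{n\geq 2}\sum_{w\in\Pop(D_n)}q^{\des(w)}\frac{z^n}{n!}.\]

As before, it suffices to consider small $z,q>0$. We will use the objects of Section~\ref{Sec:Formula} with $2z$ in place of $z$, and we identify $[-z,z]$ with $[0,2z]$ by translation. Thus, the linked lists that can follow a span $[-r,b]$ have total weight $\varphi(z-r,z+b)$. For $0\leq b\leq z$, put $\psi(b)=\varphi(z-b,z+b)$. By \eqref{EqSplit} and \eqref{EqExplicit},
\begin{equation}\label{EqPsi}
\psi(b)=P(2z,q)-\frac{2q}{\Delta_-(2z,q)}\int_b^ze^{(z-t)/2}\left(\cos\omega t-\frac\lambda\omega\sin\omega t\right)dt,
\end{equation}
where $\omega$ and $\lambda$ are now evaluated at $(2z,q)$. Equation \eqref{EqSplit} also gives
\begin{equation}\label{EqPsi2}
\psi'(b)=2f(z-b)\qquad\text{and}\qquad\varphi(z-r,z+b)=\tfrac12\bigl(\psi(r)+\psi(b)\bigr).
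\end{equation}

We start with $B_n$, the group of signed permutations $w=w_1\cdots w_n$. Its descents correspond to the inequalities $w_1<0$ and $w_i>w_{i+1}$. The \emph{unfolding} of $w$ is the sequence $(-w_n)\cdots(-w_1)w_1\cdots w_n$, and $\Pop$ acts by reversing the descending runs of the unfolding.

\begin{theorem}\label{ThmB}
We have
\[P^B(z,q)=\frac{1}{1-q+qe^{2z}}\left(\frac{2e^{z/2}(1-q+qe^z)}{\Delta_-(2z,q)}-e^z\right).\]
\end{theorem}

\begin{proof}
Reversing the ascending runs of an unfolding produces another unfolding. By Lemma~\ref{LemImage}, a signed permutation therefore lies in $\Pop(B_n)$ if and only if the ascending runs of its unfolding have linked spans. Each signed permutation corresponds to a set of points $x\in[-z,z]^n$ of volume $z^n/n!$, so we can again count by integrating.

Suppose $x_1>0$, and let $x_1<\cdots<x_m=b$ be the first ascending run of $x$. The central run of the unfolding has span $[-b,b]$, and integrating over $x_1,\ldots,x_{m-1}$ and summing over $m$ gives the factor $e^b$. Each later run of $x$ creates one descent. This case contributes $\int_0^ze^b\psi(b)\,db$.

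Suppose instead that $x_1<0$. The span of the first run must meet its own negative, which means that it contains $0$. Every run of $x$ creates one descent. This case and the empty signed permutation together contribute $\psi(0)$. Integrating by parts with \eqref{EqPsi2}, we obtain
\[P^B(z,q)=\psi(0)+\int_0^ze^b\psi(b)\,db=e^z\bigl(P(2z,q)-2U(z)\bigr).\]

Now apply \eqref{EqUV1} and \eqref{EqUV2} at the midpoint $z$ of $[0,2z]$, and eliminate $V(z)$. The result is
\[(1-q+qe^{2z})U(z)=f(2z)+1-q-f(z)\left(1+\frac{1-q}{q}e^{-z}\right).\]
By \eqref{EqPf}, we have $(1-q+qe^{2z})P(2z,q)=1-2q+2f(2z)$. Hence,
\[(1-q+qe^{2z})P^B(z,q)=\frac{2f(z)}{q}(1-q+qe^z)-e^z.\]
Finally, \eqref{EqExplicit} gives $f(z)=qe^{z/2}/\Delta_-(2z,q)$.
\end{proof}

\begin{example}
The coefficient of $q$ in $P^B(z,q)$ is $e^{3z}-2ze^z-e^z$. Thus, exactly $3^n-2n-1$ elements of $\Pop(B_n)$ have one descent, which is the formula proved by Choi and Sun \cite{ChoiSun}.
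\end{example}

To handle $D_n$, we need the analogue of Lemma~\ref{LemImage} for an arbitrary $W$. This is a special case of the lattice-theoretic results in \cite{DW}, but a direct proof is short.

\begin{lemma}\label{LemCoxeter}
Let $K$ be the set of ascents of $v\in W$. Then $v\in\Pop(W)$ if and only if every descent of $v$ is an ascent of $vw_K$.
\end{lemma}

\begin{proof}
The element $w_K$ sends the simple roots indexed by $K$ to their negatives in some order, so every element of $K$ is a descent of $vw_K$. If the stated condition holds, then $K$ is the entire descent set of $vw_K$, and $\Pop(vw_K)=v$.

Conversely, let $v=ww_J$, where $J$ is the descent set of $w$. The same observation shows that $J\subseteq K$. Fix $s\notin K$. The root $\alpha_s$ has nonpositive inner product with $\alpha_k$ for each $k\in K$, so $w_K\alpha_s$ has nonnegative inner product with each such $\alpha_k$. In other words, $w_K\alpha_s$ is the dominant vector in the orbit of $\alpha_s$ under the subgroup generated by $K$. A dominant vector minus any other vector in its orbit is a nonnegative combination of simple roots \cite[Section~1.12]{Humphreys}. Hence, $w_K\alpha_s-w_J\alpha_s$ is a nonnegative combination of the roots $\alpha_k$ with $k\in K$. Applying $v$, we see that $vw_K(\alpha_s)-w(\alpha_s)$ is a nonnegative combination of positive roots. Since $s\notin J$, the root $w(\alpha_s)$ is positive, and so is $vw_K(\alpha_s)$.
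\end{proof}

The group $D_n$ consists of the signed permutations with an even number of negative entries. For $1\leq i<n$, the reflection $s_i$ swaps the entries in positions $i$ and $i+1$, and it is a descent when $w_i>w_{i+1}$. The reflection $s_0$ replaces $(w_1,w_2)$ with $(-w_2,-w_1)$, and it is a descent when $w_1+w_2<0$.

\begin{theorem}\label{ThmD}
With $\psi$ given by \eqref{EqPsi}, we have
\[P^D(z,q)=\int_0^z\Bigl((1-q)^2e^b+2q-1+q\bigl(e^{z+b}-e^{z-b}\bigr)+q^2\bigl(be^{z+b}-e^{2b}\bigr)\Bigr)\psi(b)\,db.\]
\end{theorem}

The integrand is a linear combination of functions of the form $b^je^{cb}$, so the integral is elementary. We leave it unevaluated because the result is long.

\begin{proof}
The hyperplanes $x_i=\pm x_j$ cut $[-z,z]^n$ into chambers of volume $2z^n/n!$, one for each element of $D_n$. The descents and the criterion in Lemma~\ref{LemCoxeter} can be read from any point $x$ in the chamber. Negating $x_1$ exchanges the roles of $s_0$ and $s_1$, so it preserves both the criterion and the number of descents. We may therefore count by integrating over the points with $x_1=-h<0$. There are three cases.

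First, suppose $x_2>h$, so that $s_0$ and $s_1$ are ascents. Let $x_1<\cdots<x_m=b$ be the first ascending run. Multiplication by $w_K$ negates $x_2,\ldots,x_m$ (and possibly $x_1$) and reverses each later run. The criterion says that $[-b,b]$ and the spans of the later runs form a linked list. Integrating over $0<h<x_2<\cdots<x_{m-1}<b$ and summing over $m\geq 2$ gives $e^b-1$. This case contributes $\int_0^z(e^b-1)\psi(b)\,db$.

Next, suppose $|x_2|<h$, so that $s_1$ is an ascent and $s_0$ is a descent. Let the first run be $-r=x_1<\cdots<x_m=b$. Multiplication by $w_K$ reverses every run, so the criterion says that the spans are linked and that $x_{m-1}+b>0$. The conditions $x_2<r$ and $x_{m-1}>-b$ force $b>0$ and $m\geq 3$. They say that some middle entry is less than $r$ and that some middle entry is greater than $-b$. If $b>r$, then we need only exclude the runs whose middle entries, if any, all lie in $(r,b)$. If $b<r$, then we need only exclude those whose middle entries all lie in $(-r,-b)$. Counting the descent $s_0$, we find that the span $[-r,b]$ receives the weight $q(e^{r+b}-e^{|r-b|})$.

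Finally, suppose $x_2<-h$, so that $s_0$ and $s_1$ are descents. Let $-r=x_2<\cdots<x_m=b$ be the run beginning at $x_2$. Multiplication by $w_K$ fixes $x_1$ and reverses all of the other runs. The criterion says that the spans of these other runs are linked and that $b>h$. Thus, $h$ ranges over $(0,\min(r,b))$, and the span $[-r,b]$ receives the weight $q^2\min(r,b)e^{r+b}$.

The weights in the last two cases are supported on $r,b\in(0,z)$ and are symmetric in $r$ and $b$. By \eqref{EqPsi2}, we may therefore replace the factor $\varphi(z-r,z+b)$ contributed by the later runs with $\psi(b)$. To finish, we integrate over $r$, using
\[\int_0^z\bigl(e^{r+b}-e^{|r-b|}\bigr)\,dr=e^{z+b}-e^{z-b}-2e^b+2\quad\text{and}\quad\int_0^z\min(r,b)e^{r+b}\,dr=be^{z+b}-e^{2b}+e^b.\qedhere\]
\end{proof}

\begin{example}
Theorem~\ref{ThmD} gives $P^D(z,q)=\frac{z^2}{2!}+(1+8q+2q^2)\frac{z^3}{3!}+\cdots$. The second coefficient agrees with the numbers $p_{4,1}=1$, $p_{4,2}=8$, and $p_{4,3}=2$, as it must because $D_3\cong S_4$.
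\end{example}

\begin{corollary}\label{CorBD}
Let $\mu$ and $C$ be as in Theorem~\ref{ThmAsymptotic}. We have
\[|\Pop(B_n)|\sim\frac{Ce^{\mu/2}}{\sqrt{2e^{\mu/2}-1}}\left(\frac2\mu\right)^nn!\qquad\text{and}\qquad|\Pop(D_n)|\sim C_D\left(\frac2\mu\right)^nn!\]
for some constant $C_D>0$.
\end{corollary}

\begin{proof}
Set $q=1$. By Theorems~\ref{ThmB} and~\ref{ThmD} and Equation \eqref{EqPsi}, each of $P^B$ and $P^D$ is an entire function divided by $\Delta_-(2z)$. By Lemma~\ref{LemZeros}, the only possible pole of either in $|z|\leq\mu/2$ is a simple pole at $\mu/2$.

In type $B$, we have $P^B=2e^{-z/2}/\Delta_-(2z)-e^{-z}$. The leading constant is therefore
\[\frac{2e^{-\mu/4}}{\mu y'(\mu)\cos\theta(\mu)}=\frac{Ce^{\mu/4}}{2\cos\theta(\mu)},\]
and at $\mu$ we have $\cos^2\theta=\kappa^2/(1+\kappa^2)=(2e^{\mu/2}-1)/(4e^{\mu/2})$.

In type $D$, we must show that the pole is present. Given an element of $\Pop(B_{n-1})$, increase the absolute value of each entry by $1$, and prepend $1$ or $-1$ so as to obtain an element of $D_n$. Comparing the two cases in the proof of Theorem~\ref{ThmB} with the first and third cases in the proof of Theorem~\ref{ThmD}, we see that the result lies in $\Pop(D_n)$. Hence, $|\Pop(D_n)|\geq|\Pop(B_{n-1})|$, so the radius of convergence of $P^D$ is at most $\mu/2$. It follows that $C_D\neq 0$, and $C_D$ is positive because the coefficients are.
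\end{proof}

\section{Future Directions}\label{Sec:Future}

We have enumerated the image of $\Pop$ in each of the classical Weyl groups. Our proofs are analytic, and the formulas contain square roots and exponentials of $z/2$ that have no evident meaning for permutations. On the other hand, we saw in Lemma~\ref{LemZeros} that $y(z)$ has nonnegative coefficients, and \eqref{EqMain} has the shape of a sequence construction.

\begin{question}
Is there a combinatorial decomposition of pop-stacked permutations, or of maximal noncrossing arc diagrams, that explains \eqref{EqMain}?
\end{question}

The distribution of runs also deserves more attention. The polynomials $\sum_kp_{n,k}q^{k-1}$ for $n=4,5,6$ are
\[1+8q+2q^2,\qquad 1+22q+26q^2,\qquad 1+52q+168q^2+42q^3,\]
and each has only real roots.

\begin{question}
Does $\sum_kp_{n,k}q^k$ have only real roots for every $n$?
\end{question}

Finally, it is natural to iterate the map. We do not know of a substitute for Lemma~\ref{LemImage} that describes $\Pop^t(S_n)$ for a fixed $t\geq 2$ in a way that would allow the ends of the runs to decouple.

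\begin{question}
Fix $t\geq 2$. Are there constants $C_t,\mu_t>0$ such that $|\Pop^t(S_n)|\sim C_t\mu_t^{-n}n!$? Is the exponential generating function of these numbers differentially algebraic?
\end{question}

\end{document}
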